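\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}

\title{Entire Semiclassical Determinants Characterize\\ Constant Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Gutzwiller--Voros determinant of a closed, negatively curved surface is entire on all its covers of finite type if and only if the curvature is constant. For every other smooth metric the determinant has poles on some scattering cover. On the closed surface itself it has poles for almost every flat $U(n)$ gauge field with $n$ large. We also find the largest half-plane that is free of poles for all flat unitary gauge fields. No genericity, pinching or analyticity is assumed.
\end{abstract}

\section{Introduction}

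The Gutzwiller--Voros determinant \cite{Gut,Voros} is the standard way to sum the trace formula of a chaotic system. In constant negative curvature it is the Selberg zeta function, which is entire. For the three-disk scatterer, Eckhardt and Russberg \cite{ER} found poles numerically. Cvitanovi\'c and Vattay \cite{CV} and Vattay \cite{V} then obtained an entire Fredholm determinant by evolving the curvature of the wave front together with position and momentum.

Let $M=\Gamma\backslash\tilde M$ be a closed oriented surface with a $C^\infty$ metric of negative curvature. For $g\neq1$ in $\Gamma$, let $\ell_g$ be the length of the corresponding closed geodesic and $\Lambda_g>1$ its stability eigenvalue. Put
\[
t_g=e^{-s\ell_g}\Lambda_g^{-1/2},\qquad
\chi_\beta(g)=\frac{t_g\,\Lambda_g^{-\beta}}{(1-\Lambda_g^{-1})^2(1-\Lambda_g^{-2})},
\]
where $\ii s$ is the wave number. Let $X=H\backslash\tilde M$ be a cover with $H$ finitely generated, and let $\rho$ be a finite-dimensional representation of $H$. For large $\re s$ define
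\[
Z_X(s,\rho)=\exp\Big(-\sum_{p,r}\frac{\Tr\rho(p^r)}{r}\,\frac{t_p^r}{1-\Lambda_p^{-r}}\Big),\qquad
F_\beta=\exp\Big(-\sum_{p,r}\frac{\Tr\rho(p^r)}{r}\,\chi_\beta(p^r)\Big).
\]
Here $p$ runs over the oriented prime closed geodesics of $X$, and $r\ge1$. We omit $\rho$ when it is trivial. Since $(1-x)(1-x^2)=1-x-x^2+x^3$, one has \cite{CV}
\begin{equation}
Z_X=\frac{F_0F_3}{F_1F_2}.\label{ratio}
\end{equation}
The numerator is the entire determinant of Ref.~\cite{V}.

Continuation theorems of this kind are now rigorous for analytic flows \cite{Fried,Rugh} and for smooth flows \cite{GLP,DZ,DG}. Faure and Tsujii \cite{FT} proved that the Gutzwiller--Voros determinant of a smooth contact Anosov flow is meromorphic, and located its leading zeros. These theorems do not say whether the denominator of (\ref{ratio}) cancels. It does cancel in constant curvature, a case that Ref.~\cite{CVW} describes as exceptional. Here we prove that it is the only exception, once covers or gauge fields are admitted.

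Let $\sigma$ be the abscissa of convergence of $\sum_p e^{-s\ell_p}\Lambda_p^{-3/2}$ on $M$. It is the topological pressure of $-\frac32r^u$, where $r^u$ is the local expansion rate.

\medskip
\noindent{\bf Theorem.} {\em Suppose that the curvature of $M$ is not constant.
\begin{itemize}
\item[(a)] For every $m$ there is a cover $X$ of $M$, a torus with one funnel, such that $Z_X(s)$ has at least $m$ poles.
\item[(b)] For every unitary $\rho$, the function $Z_M(s,\rho)$ is holomorphic in $\re s>\sigma$. This is sharp: there are representations with finite image for which $Z_M(s,\rho)$ has a pole arbitrarily close to $\sigma$.
\item[(c)] For all large $n$, the function $Z_M(s,\rho)$ has a pole for almost every $\rho:\Gamma\to U(n)$.
\end{itemize}}

In constant curvature all these functions are entire \cite{Hejhal,GLZ}. So each of (a), (b) and (c) characterizes the metrics of nonconstant curvature. The determinants in (b) with finite image are the symmetry-reduced determinants of the finite covers of $M$.

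The mechanism is a Jordan block. The second eigenvalue of Vattay's operator along one closed geodesic is double. It has a Jordan block if the first Birkhoff invariant of the geodesic is nonzero. When the geodesic is coupled to a long loop, this block separates the zeros of $F_0$ from those of $F_1$.

\section{The long periodic orbits}

We first collect the classical input, following mostly Refs.~\cite{HK,DLVY}. The oriented geodesics of $\tilde M$ form a smooth surface with a $\Gamma$-invariant area form. We label a geodesic by its backward and forward end points $(\eta,\xi)$ on the circle at infinity. An element $c\ne1$ has its axis $(c^-,c^+)$ as a hyperbolic fixed point. The stable curve is $\{\eta=c^-\}$ and the unstable curve is $\{\xi=c^+\}$. By Sternberg's theorem \cite{St} there are smooth canonical coordinates in which
\begin{equation}
c(x,y)=(e^{-\kappa(I)}x,\;e^{\kappa(I)}y),\qquad I=xy,\qquad
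\kappa(I)=\log\Lambda_c+A_cI+O(I^2).\label{nf}
\end{equation}
The number $A_c$ is the first Birkhoff invariant. We have $A_{c^n}=nA_c$ for $n\geq 1$, and $A_{c^{-1}}=A_c$ by time reversal.

We extend the coordinates along the two curves by iterating (\ref{nf}). Let $x_c(\xi)$ be the $x$-coordinate of $(c^-,\xi)$, and $y_c(\eta)$ the $y$-coordinate of $(\eta,c^+)$. Each of these functions is positive on one of the two arcs bounded by $c^\pm$ and negative on the other.

Write $\lambda_g=\ell_g^{-1}\log\Lambda_g$. We use two rigidity theorems.
\begin{itemize}
\item[(R1)] The numbers $A_g$ are the periods of a continuous additive cocycle over the geodesic flow, the Anosov cocycle. If they all vanish, the curvature is constant (Hurder and Katok \cite{HK}, Ghys \cite{Ghys}; see also \cite[Sect.~2.3]{DLVY}).
\item[(R2)] If all $\lambda_g$ are equal, the Liouville measure has maximal entropy, and the curvature is constant (Katok \cite{Katok}).
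\end{itemize}

Fix $o\in\tilde M$ and let
\[
h(\eta,\xi)=\lim_{p\to\eta,\;q\to\xi}\,[d(p,q)-d(o,p)-d(o,q)].
\]
This function is symmetric, continuous off the diagonal, and tends to $-\infty$ at the diagonal.

The next lemma adapts the homoclinic expansion of Refs.~\cite{DKL,DLVY} to a cycle through several closed geodesics.

\medskip
\noindent{\bf Lemma 1.} {\em Let $c_1,\dots,c_k\in\Gamma\setminus\{1\}$, with indices modulo $k$, be such that $c_i$ and $c_{i+1}$ have no common fixed point at infinity. Put $g=c_1^{n_1}\cdots c_k^{n_k}$ and $\epsilon=\sum_i\Lambda_{c_i}^{-n_i}$. For fixed $s$ and large $n_1,\dots,n_k$,
\begin{equation}
\chi_0(g)=\Big(\prod_iK(c_i,c_{i+1})\,t_{c_i}^{n_i}\Big)
\Big[1-\sum_iA_{c_i}u_i\,n_i\Lambda_{c_i}^{-n_i}+O(\epsilon)\Big].\label{long}
\end{equation}
Here $u_i=y_{c_i}(c_{i-1}^-)\,x_{c_i}(c_{i+1}^+)$ and
\begin{equation}
K(c,c')=K_0(c,c')\,e^{-s[h(c^-,c'^+)-h(c^-,c^+)]},\label{K}
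\end{equation}
with $K_0(c,c')>0$ independent of $s$.}

\medskip
\noindent{\em Proof.} Let $p_i$ be the axis of the cyclic permutation of $g$ that ends with $c_i^{n_i}$. Then $c_i^{n_i}p_i=p_{i-1}$. By the north--south dynamics at infinity, $p_i$ tends to $(c_i^-,c_{i+1}^+)$. This limit is a transversal intersection of the stable curve of $c_i$ with the unstable curve of $c_{i+1}$.

Apart from boundedly many at each end, the iterates between $p_i$ and $p_{i-1}$ lie in the chart (\ref{nf}) of $c_i$. They share a value $I_i$ of $I$, which tends to zero and satisfies
\[
I_i=x(p_i)\,y(p_{i-1})\,e^{-n_i\kappa(I_i)}.
\]
This forces $n_iI_i\to0$, so $|I_i|$ is comparable to $\Lambda_{c_i}^{-n_i}$. The functions $I$ of $c_i$ and of $c_{i+1}$ are smooth coordinates near $(c_i^-,c_{i+1}^+)$. Hence $p_i$ lies within $O(\epsilon)$ of that point. Put $\alpha_i=A_{c_i}u_in_i\Lambda_{c_i}^{-n_i}$, and note that $\alpha_i\alpha_j=O(\epsilon)$. We obtain
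\[
I_i=u_i\Lambda_{c_i}^{-n_i}\,[1-\alpha_i+O(\epsilon)].
\]

To find the stability, use the coordinates $(I,\theta)$ of $c_i$, with $\theta=-\log|x|$ near $p_i$ and $\theta=\log|y|$ near $p_{i-1}$. Then $c_i^{n_i}$ is the shear $\theta\mapsto\theta+\log|I|+n_i\kappa(I)$, of slope
\[
\gamma_i=\frac1{I_i}+n_i\kappa'(I_i)=\frac{\Lambda_{c_i}^{n_i}}{u_i}\,[1+2\alpha_i+O(\epsilon)].
\]
Its Jacobian is $\gamma_i\big[\big(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\big)+O(\epsilon)\big]$. At $p_i$ we pass from the coordinates of $c_{i+1}$ to those of $c_i$. The Jacobian of this change is within $O(\epsilon)$ of its limit. The upper right entry $\omega(c_i,c_{i+1})$ of the limit is nonzero, by transversality. Taking the trace of the product of all these matrices gives
\begin{equation}
\Lambda_g=[1+O(\epsilon)]\prod_i|\gamma_i\,\omega(c_i,c_{i+1})|.\label{stab}
\end{equation}

To find the length, choose over the chart (\ref{nf}) a section of the geodesic flow on which the contact form is $\frac12(x\,dy-y\,dx)$. The element $c$ moves this section along the flow by a time $T$. Invariance of the contact form gives $dT=-I\,d\kappa$, so $T=\ell_c+O(I^2)$. Each change of section adds a smooth function of $p_i$. Since $n_iI_i^2=O(\epsilon)$, we get
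\[
\ell_g=\sum_in_i\ell_{c_i}+\mbox{const}+O(\epsilon).
\]

The constant is found as in Ref.~\cite{Otal}. The cocycle $\mathcal B(g,\xi)=\lim_{q\to\xi}[d(o,gq)-d(o,q)]$ satisfies
\[
\mathcal B(g,g^+)=\ell_g,\qquad
\mathcal B(c^n,\xi)=n\ell_c+h(c^-,\xi)-h(c^-,c^n\xi).
\]
So the constant is $\sum_i[h(c_i^-,c_{i+1}^+)-h(c_i^-,c_i^+)]$. Together with (\ref{stab}) this gives (\ref{long}), with $K_0(c,c')=|x_c(c'^+)\,y_{c'}(c^-)/\omega(c,c')|^{1/2}$. \hfill$\Box$

\medskip
From now on the curvature is not constant.

\medskip
\noindent{\bf Lemma 2.} {\em There are $a,b\in\Gamma$ with crossing axes such that
\begin{equation}
A_a\ne0,\qquad \lambda_a<\lambda_b<3\lambda_a,\qquad 2D/\ell_a\notin\mathbb Z,\label{choice}
\end{equation}
where $D=h(b^-,a^+)+h(b^+,a^-)-h(b^-,a^-)-h(b^+,a^+)$. Moreover, there are four closed half-planes $P_c$, $c\in\{a^{\pm1},b^{\pm1}\}$, disjoint also at infinity, such that $c$ maps the exterior of $P_{c^{-1}}$ onto the interior of $P_c$.}

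\medskip
\noindent{\em Proof.} Both $\lambda_g$ and $A_g/\ell_g$ are averages of continuous functions over the closed geodesic. For large $m,n$ the geodesic of $c^mc'^n$ follows $c$ for $m$ turns and $c'$ for $n$ turns. Hence the closure of the set of pairs $(\lambda_g,A_g/\ell_g)$ is convex. By (R1) and (R2) it lies neither in the line $A=0$ nor in the line $\lambda=\sup\lambda_g$. Being convex, it does not lie in their union. So there is $a$ with $A_a\neq0$ and $\lambda_a<\sup\lambda_g$. By convexity again, there is $b_0$ with $\lambda_a<\lambda_{b_0}<3\lambda_a$.

Let $b=gb_0^mg'$ with $g'^{-1}b_0^-\neq gb_0^+$. As $m\to\infty$ we have $\lambda_b\to\lambda_{b_0}$ and $(b^-,b^+)\to(g'^{-1}b_0^-,gb_0^+)$. These limits are dense, because $\Gamma$ acts minimally on the circle. The crossing pairs with $2D/\ell_a\notin\mathbb Z$ form a nonempty open set, because $D$ is continuous and tends to $-\infty$ as $b^+\to a^-$. This gives (\ref{choice}). Replacing $a$ and $b$ by high powers preserves (\ref{choice}) and provides the half-planes. \hfill$\Box$

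\section{Time evolution on the extended space}

The extended space of Refs.~\cite{CV,V} consists of a unit tangent vector and a line in the contact plane at that vector. The slope of the line is the curvature of the wave front. The unstable lines form a compact hyperbolic set $\mathcal K$ for the extended flow \cite{FT}. Over a closed geodesic its transverse eigenvalues are $\Lambda$, $\Lambda^{-1}$ and $\Lambda^{-2}$.

We describe the flow near $\mathcal K$ by a finite directed graph. The vertices $\mu$ are small three-dimensional balls in transverse sections, centred on $\mathcal K$. An edge $e$ from $\mu$ to $\mu'$ is a branch $f_e$ of the flow between the two balls. Its flight time $\tau_e$ lies in a fixed compact subset of $(0,\infty)$. It carries the operator
\begin{equation}
L_e\varphi=W_e\cdot\varphi\circ f_e,\qquad
W_e=\psi_\mu\,(\psi_{\mu'}\circ f_e)\,\phi_e\,e^{-s\tau_e}J_e^{1/2-\beta}.\label{op}
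\end{equation}
Here $J_e$ is the stretching factor of the line, and $\phi_e$ is a smooth cutoff specified below. The smooth function $\psi_\mu$ is supported in the ball $\mu$, and $\sum\psi_\mu^2=1$ on the part of $\mathcal K$ that the sections use. The balls can therefore be made as small as we wish. We regard each ball as a subset of the torus $\mathbb T^3$. For a path $w$, the symbols $L_w$, $f_w$, $W_w$ denote the composed operator, map and weight.

We need estimates that are uniform over covers. We obtain them from the triangular splitting of Baladi and Tsujii \cite{BT}, written in Fourier series as in Ref.~\cite{FR}.

\medskip
\noindent{\bf Lemma 3.} {\em There is a splitting $L_e=B_e+C_e$, entire in $s$, in which $C_e$ has a smooth kernel. For each $R>1$ there is a Hilbert space $\mathcal H_R$ of distributions on which $C_e$ is of trace class and
\[
\|B_e\|\le\|L_e\|_{L^2}/(R-1).
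\]
For a closed path $w$, with $B_w$ the product of the $B_e$ along it,}
\begin{equation}
\Tr(L_w-B_w)=\sum_{f_w(x)=x}\frac{W_w(x)}{|\det(1-Df_w(x))|}.\label{trace}
\end{equation}

\noindent{\em Proof.} Choose the coordinates so that, at the centre of each ball, the unstable line and the stable plane are coordinate subspaces carrying adapted norms. For a covector $k=(k^u,k^s)$ put $E(k)=|k^u|-|k^s|$. If the balls are small, hyperbolicity gives $\alpha\in(0,1)$ with
\[
E(Df_e^{\,T}l)\ge E(l)+2\alpha|l|.
\]
Define the level $n(k)=\lfloor(3/\alpha)\operatorname{arsinh}E(k)\rfloor$ on $\mathbb Z^3$. If $l\ne0$ and $E(k)\ge E(l)+\alpha|l|$, then $n(k)>n(l)$, because $|E(l)|\le|l|$.

Consequently, whenever $n(k)\le n(l)$, the quantity $|k-Df_e^{\,T}l|$ is at least a constant times $|k|+|l|$. For such $k,l$, integration by parts shows that the Fourier matrix element
\[
(2\pi)^{-3}\int W_e(x)\,e^{\ii(l\cdot f_e(x)-k\cdot x)}\,dx
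\]
decays faster than any power of $|k|+|l|$. Let $C_e$ consist of these elements and $B_e$ of the others.

Give $\mathcal H_R$ the squared norm $\sum_kR^{-2n(k)}|\hat\varphi(k)|^2$. The weights and their inverses grow polynomially, so $C_e$ is of trace class. The part of $B_e$ that raises the level by exactly $j\ge1$ is an orthogonal sum of blocks of $L_e$. Its norm is at most $R^{-j}\|L_e\|_{L^2}$. Summing over $j$ gives the bound.

Finally, $B_w$ strictly raises the level, so its diagonal vanishes. Thus
\[
\Tr(L_w-B_w)=(2\pi)^{-3}\sum_k\int W_w(x)\,e^{\ii k\cdot(f_w(x)-x)}\,dx.
\]
The fixed points are hyperbolic, and Fej\'er summation gives (\ref{trace}). \hfill$\Box$

\medskip
We take one copy of $\mathcal H_R$ for each vertex. Let $L$ be a polynomial in the $L_e$, with matrix coefficients and no constant term. Let $B$ be the same polynomial in the $B_e$. For $R$ so large that $\|\zeta B\|<1$, put
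\[
\Det(1-\zeta L)=\det\big[(1-\zeta B)^{-1}(1-\zeta L)\big].
\]
For small $\zeta$ this equals $\exp\big(-\sum_n\zeta^n\Tr(L^n-B^n)/n\big)$. By (\ref{trace}) it does not depend on $R$. It is therefore entire in $\zeta$, in $s$ and in the coefficients. Its zeros with $\|\zeta B\|<1$ are the reciprocal eigenvalues of $L$, with their algebraic multiplicities \cite{GK}.

We use two choices of sections.

\medskip
\noindent{\em The closed surface.} Choose finitely many disjoint closed discs transverse to the geodesic flow of $M$. Choose a smooth $0\le\phi\le1$, supported in their interiors, such that every orbit segment of a fixed length meets $\{\phi=1\}$. A flight from $x$ to any later intersection $x'$ receives the cutoff
\[
\phi_e=\phi(x')\prod(1-\phi(x'')),
\]
where $x''$ runs over the intersections in between. This is smooth on each branch and vanishes for long flights.

Each closed geodesic is then counted exactly once. Let $S$ be the cyclic shift of its intersections, with one entry multiplied by a variable $\zeta$. The matrix of cutoffs is $\mathcal W=(1-S(1-\phi))^{-1}S\phi$. Since $\phi=1$ at some intersection,
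\[
\det(1-\mathcal W)=\frac{\det(1-S)}{\det(1-S(1-\phi))}=\frac{1-\zeta}{1-\zeta\prod(1-\phi)}=1-\zeta .
\]
So the $r$th repetition has total coefficient $1/r$ in $\sum_n\Tr\mathcal W^n/n$. Its remaining weight in (\ref{trace}) is $\chi_\beta(p^r)$. The stable lines lie outside the balls and do not contribute. Hence
\[
F_\beta=\Det\Big(1-\sum_e\rho_e\otimes L_e\Big),
\]
where $\rho_e$ is the holonomy along $e$. In particular $F_\beta$ is entire in $s$ and holomorphic in $\rho$. For a finite cover of $M$ we lift this graph.

\medskip
\noindent{\em The scattering surfaces.} Take $a,b$ from Lemma 2. Since their axes cross, $X_N=\langle a,b^N\rangle\backslash\tilde M$ is a torus with one funnel. For each letter $c\in\{a^{\pm1},b^{\pm1}\}$, let $\Sigma_c$ consist of the unit vectors on $\partial P_c$ that point into $P_c$. The return map applies $c^{-1}$ and then flows to the next $\Sigma_{c'}$, where $c'\ne c^{-1}$. Its trapped set is compact. We cover this set by balls and take $\phi_e=1$.

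Let $L_c$ be the sum of the $L_e$ over the edges that leave $\Sigma_c$. Then $L_cL_{c^{-1}}=0$. A cyclically reduced word $g$ has exactly one periodic point, given by its axis, so its trace (\ref{trace}) is $\chi_\beta(g)$. For the character $a\mapsto z$, $b^N\mapsto1$, the determinants of $X_N$ are therefore
\begin{equation}
F_{\beta,N}(s,z)=\Det\big(1-zL_a-z^{-1}L_{a^{-1}}-L_b^N-L_{b^{-1}}^N\big).\label{FN}
\end{equation}

\section{Poles on scattering surfaces}

For a single letter, (\ref{trace}) gives
\begin{equation}
\Det(1-\zeta L_c)=\prod_{k\ge0}\big(1-\zeta t_c\Lambda_c^{-\beta-k}\big)^{d_k},\qquad
\sum_kd_kx^k=\frac1{(1-x)^2(1-x^2)}.\label{one}
\end{equation}
Here $d_0=1$ and $d_1=2$. Put $\nu_c=t_c/\Lambda_c$. For $\beta=0$ the eigenvalue $t_c$ is simple, and the next one, $\nu_c$, is double. For $\beta=1$ the leading eigenvalue is $\nu_c$, and it is simple. We always take $R$ so large that the norms of the $B_c$ are small compared with these eigenvalues. Write
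\[
\Phi_\beta(s,z)=\Det(1-zL_a)\,\Det(1-z^{-1}L_{a^{-1}}).
\]

We now let $N\to\infty$. Limits of long generators were used for Selberg zeta functions in Ref.~\cite{Weich}. Work near a value of $s$ with $|\nu_b|<1$, and choose $q$ with $|\nu_b|<q<\min(1,|t_b|)$. For $i\in\{b,b^{-1}\}$ we have
\[
L_i^N-B_i^N=\frac1{2\pi\ii}\oint\zeta^N(\zeta-L_i)^{-1}C_i\,(\zeta-B_i)^{-1}d\zeta .
\]
Shrink the contour to $|\zeta|=q$. For $\beta\ge1$ no eigenvalue is crossed, so the trace norm is $O(q^N)$. Determinants are locally Lipschitz in trace norm, hence
\begin{equation}
F_{\beta,N}=\Phi_\beta+O(q^N)\qquad(\beta\ge1).\label{den}
\end{equation}

For $\beta=0$ there is in addition the residue $t_b^Nv_i\langle l_i,\cdot\rangle$, where $v_i$ and $l_i$ are the right and left leading eigenvectors. The two residues form an operator of rank two. So (\ref{FN}) is a quadratic polynomial in $t_b^N$ whose coefficients converge at the rate $q^N$:
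\begin{equation}
F_{0,N}=\Phi_0-t_b^NG_1+t_b^{2N}G_2+O\big(q^N(1+|t_b|^{2N})\big).\label{num}
\end{equation}
The functions $G_1,G_2$ are holomorphic. Where $\Phi_0\neq0$ they are $G_1=\Phi_0\Tr Q$ and $G_2=\Phi_0\det Q$, with the $2\times2$ matrix
\[
Q_{ij}=\big\langle l_i,\big[(1-zL_a)^{-1}+(1-z^{-1}L_{a^{-1}})^{-1}-1\big]v_j\big\rangle,
\qquad i,j\in\{b,b^{-1}\}.
\]
Both (\ref{den}) and (\ref{num}) are locally uniform in $(s,z)$.

It remains to find the singular part of $Q$. For $c=a^{\pm1}$ and $\beta=0$, the spectral decomposition reads
\begin{equation}
L_c^n=t_a^n\Pi_c+\nu_a^n(\Pi_c'+n\mathcal N_c)+o(|\nu_a|^n),\label{spec}
\end{equation}
with projections $\Pi_c,\Pi_c'$ and a nilpotent $\mathcal N_c$, all holomorphic in $s$. Near $\zeta\nu_a=1$ we therefore have
\begin{equation}
(1-\zeta L_c)^{-1}=\frac{\mathcal N_c}{(1-\zeta\nu_a)^2}+O\big(|1-\zeta\nu_a|^{-1}\big).\label{res}
\end{equation}
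The matrix elements are limits of periodic orbit weights. For $c,c'\in\{a^{\pm1}\}$,
\begin{align*}
\langle l_i,L_c^nv_i\rangle&=\lim_{N\to\infty}t_b^{-N}\chi_0(i^Nc^n),\\
\langle l_i,L_c^nv_j\rangle\,\langle l_j,L_{c'}^{n'}v_i\rangle&=\lim_{N\to\infty}t_b^{-2N}\chi_0(i^Nc^nj^Nc'^{\,n'}).
\end{align*}
For fixed $s$, Lemma 1 now gives
\begin{equation}
\langle l_i,L_c^nv_j\rangle=K(i,c)K(c,j)\,t_a^n
\big[1-A_a\,y_c(i^-)x_c(j^+)\,n\Lambda_a^{-n}+O(\Lambda_a^{-n})\big].\label{me}
\end{equation}
For $i=j$ this is immediate. For $i\ne j$, divide the second identity by $t_a^{n+n'}$ and let $n,n'\to\infty$. This determines the leading constants, up to multiplying $v_{b^{-1}}$ and dividing $l_{b^{-1}}$ by one number. Such a rescaling changes neither $\Tr Q$ nor $\det Q$, so we fix it to give the constants in (\ref{me}). Letting only $n'\to\infty$ then yields (\ref{me}).

Comparing (\ref{me}) with (\ref{spec}) exhibits the Jordan block:
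\begin{equation}
\langle l_i,\mathcal N_cv_j\rangle=-A_a\,U_{ic}V_{cj},\qquad
U_{ic}=K(i,c)\,y_c(i^-),\qquad V_{cj}=K(c,j)\,x_c(j^+).\label{jordan}
\end{equation}

\medskip
\noindent{\em Proof of (a).} Put $z=1$ and
\[
s_k=-\tfrac32\lambda_a+2\pi\ii k/\ell_a,\qquad k\in\mathbb Z.
\]
At $s_k$ we have $\nu_a=1$, and (\ref{choice}) gives $|\nu_b|<1<|t_b|$. By (\ref{one}), the functions $\Phi_0$, $\Phi_1$, $\Phi_3$ vanish there to the exact orders $4$, $2$, $0$. By (\ref{res}) and (\ref{jordan}),
\[
(1-\nu_a)^2Q\to-A_aUV\qquad(s\to s_k).
\]
So $G_2(s_k)$ is a nonzero multiple of $A_a^2\det U\det V$.

Each of $\det U$ and $\det V$ is a difference of two nonzero terms. By (\ref{K}), the ratio of these terms is a real number times $e^{-s_kD}$. Thus $G_2(s_k)\ne0$ whenever $2kD/\ell_a\notin\mathbb Z$. By (\ref{choice}) this holds for infinitely many $k$.

Take $m$ such points. Surround them by small disjoint closed discs on which $|\nu_b|<1<|t_b|$ and $G_2\Phi_3\neq0$. On these discs, uniformly,
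\[
t_b^{-2N}F_{0,N}F_{3,N}\to G_2\Phi_3,\qquad F_{1,N}\to\Phi_1 .
\]
For large $N$ the numerator of (\ref{ratio}) has no zero in the discs. By Hurwitz's theorem the denominator has a zero in each of them. So $Z_{X_N}$ has at least $m$ poles. \hfill$\Box$

\section{Poles on closed surfaces}

For unitary $\rho$, the series defining $F_1$ and $F_2$ converge absolutely in $\re s>\sigma$. These functions have no zeros there, which proves the first statement of (b). To produce poles near $\sigma$, we follow the leading zero of $F_1$ to large real values of the character $z$. There it can be compared with $X_N$.

Fix a real $s_*>\max(0,\sigma)$ that exceeds the topological entropy. Take it so large that the graph of $M$ satisfies
\begin{equation}
\sum_e\|L_e\|_{L^2}\le\tfrac12\qquad(s=s_*,\ \beta=0,1).\label{small}
\end{equation}
Put $z_0=1/\nu_a(s_*)>1$.

\medskip
\noindent{\bf Lemma 4.} {\em For large $N$, the functions $F_{0,N}(s_*,\cdot)$ and $F_{1,N}(s_*,\cdot)$ have no common zero in $[1,z_0]$.}

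\medskip
\noindent{\em Proof.} The only zero of $\Phi_1$ in $[1,z_0]$ is $z_0$, and it is simple. By (\ref{den}), any zero of $F_{1,N}$ in this interval is $z_0+O(q^N)$.

The function $\Phi_0$ has a zero of exact order two at $z_0$. By (\ref{res}) and (\ref{jordan}), $G_1(s_*,z_0)$ is a nonzero multiple of
\[
K(b,a)K(a,b)\,y_a(b^-)x_a(b^+)+K(b^{-1},a)K(a,b^{-1})\,y_a(b^+)x_a(b^-).
\]
The factors $K$ are positive. Since the axes cross, both $x_a$ and $y_a$ take opposite signs at $b^+$ and $b^-$. The two terms thus have the same sign, and $G_1(s_*,z_0)\ne0$. As $q<t_b<1$, formula (\ref{num}) gives
\[
F_{0,N}=-t_b^N[G_1(s_*,z_0)+o(1)]\ne0
\]
at every point $z_0+O(q^N)$. \hfill$\Box$

\medskip
Fix such an $N$, and let $\delta\subset X_N$ be the closed geodesic of $b^N$. It meets the geodesic of $a$ once. With a suitable orientation, our character is $z$ raised to the intersection number with $\delta$.

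By Scott's theorem \cite{Scott}, every compact subset of $X_N$ embeds in an intermediate cover of finite degree over $M$. Let $M_j$ be such a cover for the $j$-neighbourhood of $\delta$. Let $F^{(j)}_\beta(s,z)$ be the determinants of $M_j$, twisted by $z$ raised to the intersection number with the image of $\delta$.

\medskip
\noindent{\bf Lemma 5.} {\em For $\beta=0,1$, locally uniformly in $z\in\mathbb C\setminus\{0\}$,}
\begin{equation}
\frac{F^{(j)}_\beta(s_*,z)}{F^{(j)}_\beta(s_*,1)}\longrightarrow
\frac{F_{\beta,N}(s_*,z)}{F_{\beta,N}(s_*,1)}\qquad(j\to\infty).\label{conv}
\end{equation}

\noindent{\em Proof.} First let $|z|=1$. The logarithms of both sides are sums over the closed geodesics that meet $\delta$. Those of length at most $j$ are the same in $M_j$ and in $X_N$. One of length $\ell$ is determined by an element of $\Gamma$ that moves $o$ by at most $\ell+O(1)$. Since $s_*$ exceeds the entropy, the tails are small uniformly in $j$. So (\ref{conv}) holds on the unit circle. By Vitali's theorem it now suffices to bound the left side uniformly in $j$ on each compact annulus containing that circle.

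On the lifted graph the operator is $L(z)=\sum z^{m(e)}L_e$. Here $m(e)$ is the intersection number of the edge with $\delta$, which we perturb to miss the vertices. The number of edges with $m(e)\ne0$, and the values $m(e)$, are bounded independently of $j$. The lifts of a single edge of $M$ have distinct sources and distinct targets. Hence one value of $R$ gives $\|B(z)\|\le\frac12$ on the annulus for all $j$. We also require $\sum_e\|B_e\|\le\frac12$ on the graph of $M$.

Next, the trace norms satisfy
\begin{equation}
\sum_w\|L_w-B_w\|_1<\infty,\label{sum}
\end{equation}
where $w$ runs over all paths in the graph of $M$. To see this, expand $L_w-B_w$ according to the first and the last factor $C_e$. The terms have one of the forms
\[
B\cdots B\,C\,B\cdots B,\qquad B\cdots B\,C\,L\cdots L\,C\,B\cdots B.
\]
Each $C_e$ is of trace class between any two of the spaces $L^2$ and $\mathcal H_R$. So the middle factors can be estimated on $L^2$ by (\ref{small}). Geometric series then give (\ref{sum}). In particular the Neumann series for $(1-L(1))^{-1}$ converges.

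Put $Y=(1-L(z))(1-L(1))^{-1}$ and $Y'=(1-B(z))(1-B(1))^{-1}$. The left side of (\ref{conv}) equals $\det(1+Y'^{-1}(Y-Y'))$, and $\|Y'^{-1}\|\le3$. Moreover
\[
Y-Y'=\sum_w(1-z^{m(e_1)})(L_w-B_w),
\]
summed over the lifted paths, with $e_1$ the first edge of $w$. Each path of $M$ has boundedly many lifts with $m(e_1)\ne0$. By (\ref{sum}), the trace norm of $Y-Y'$ is bounded independently of $j$, and so is the determinant. \hfill$\Box$

\medskip
\noindent{\em Proof of (b).} For $z>0$, the function $-\log F_1^{(j)}(s,z)$ is a Dirichlet series in $s$ with positive coefficients. Its abscissa of convergence $\sigma_j(z)$ is the pressure of $-\frac32r^u+(\log z)\vartheta$, where $\vartheta$ is a closed one-form dual to $\delta$. The pressure is real analytic in $z$ \cite{PP}, and $\sigma_j(1)=\sigma$. By Landau's theorem the series is singular at its abscissa. Since $F_1^{(j)}$ is entire,
\begin{equation}
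F_1^{(j)}(\sigma_j(z),z)=0.\label{branch}
\end{equation}

For large $j$, the repetitions of $a$ alone make the series diverge at $(s_*,z_0)$. Thus $\sigma_j(z_0)\ge s_*$, and there is $z_j\in[1,z_0]$ with $\sigma_j(z_j)=s_*$.

Suppose that $F_0^{(j)}(\sigma_j(z),z)$ vanished identically for infinitely many $j$. For these $j$, the point $z_j$ would be a common zero of $F_0^{(j)}(s_*,\cdot)$ and $F_1^{(j)}(s_*,\cdot)$. By Lemma 5, a limit point of the $z_j$ would contradict Lemma 4. We can therefore fix $j$ such that this real analytic function is not identically zero.

Continue $\sigma_j$ to complex $z$ near $1$. Equation (\ref{branch}) persists, while $F_0^{(j)}(\sigma_j(z),z)\ne0$ in a punctured neighbourhood of $1$. Also $F_3^{(j)}\ne0$ near $(\sigma,1)$, by absolute convergence. By (\ref{ratio}), the twisted determinant of $M_j$ has a pole at $\sigma_j(z)$ for every $z\ne1$ near $1$.

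All the determinants of $M_j$ equal those of $M$ twisted by the induced representation $\rho_z$, because the graph operators are the same. If $z$ is a root of unity, $\rho_z$ has finite image. Letting such $z$ tend to $1$ proves (b). \hfill$\Box$

\medskip
\noindent{\em Proof of (c).} Let $n$ be at least the degree of $M_j$. Since $\sigma_j$ is not constant, we can choose $z$ as above so that the untwisted $F_0F_3$ of $M$ does not vanish at $\sigma_j(z)$. Add trivial summands to $\rho_z$ to reach dimension $n$. At $\sigma_j(z)$ we still have $F_1=0$ and $F_0F_3\ne0$. By Hurwitz's theorem, every nearby representation in $GL_n(\mathbb C)$ also gives a pole.

The irreducible representations form a connected complex manifold $\mathcal R$, dense in $\operatorname{Hom}(\Gamma,GL_n(\mathbb C))$ \cite{Goldman,RBC}. The unitary ones form a totally real analytic submanifold of maximal dimension, and ``almost every'' refers to its Lebesgue measure class. A subset of positive measure in such a submanifold is not pluripolar.

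Suppose that $Z_M(\cdot,\rho)$ is entire on a set of positive measure. Choose a connected, relatively compact open set $\Omega\subset\mathcal R$ that contains both a representation with a pole and a part of this set of positive measure. Expand
\[
Z_M(s,\rho)=\sum_kc_k(\rho)(s-s')^k,
\]
with $s'$ so large that $Z_M$ is holomorphic and bounded on $\{|s-s'|\le1\}\times\Omega$. The functions $k^{-1}\log|c_k|$ are plurisubharmonic and uniformly bounded above. Their upper limit $u$ equals $-\infty$ exactly where $Z_M(\cdot,\rho)$ is entire.

The upper regularization $u^*\geq u$ is plurisubharmonic or identically $-\infty$, and it equals $u$ off a pluripolar set \cite{BedT}. So $u^*=-\infty$ on a set that is not pluripolar, and hence on all of $\Omega$. This contradicts the presence of a pole. \hfill$\Box$

\section{Conclusions}

Ref.~\cite{V} contrasted its entire determinant with the Gutzwiller--Voros determinant, whose poles had been seen numerically. For negatively curved surfaces we have turned this contrast into an exact dichotomy. In constant curvature the denominator of (\ref{ratio}) cancels. For every other smooth metric it fails to cancel, both on suitable scattering covers and for almost every flat unitary gauge field of large rank. The half-plane $\re s>\sigma$ supplied by (\ref{ratio}) is then the largest one that is free of poles for all flat unitary gauge fields.

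The proof needs a cover or a gauge field in order to isolate one closed geodesic. It does not decide whether the untwisted function $Z_M(s)$ of the closed surface must itself have a pole. It also does not treat billiards or higher dimensions.

\end{document}
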